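\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Relative equilibrium states and the growth of distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a factor code on a shift of finite type and $\nu$ an ergodic measure on its image. For potentials whose Birkhoff sums have bounded distortion, the class degree is known to bound the number of ergodic relative equilibrium states over $\nu$. We allow the distortion at time $n$ to be $d(n)+O(1)$, with $d$ concave and nondecreasing. If $\sum_n ne^{-2d(n)}=\infty$, then the largest possible number of ergodic relative equilibrium states is exactly an invariant $k_\nu$, which is at most the class degree. If the series converges, then this number is exceeded for every $\pi$ and $\nu$ with positive relative entropy. The borderline growth is thus $\log n+\frac12\log\log n$. The case of a one-point factor gives a sharp criterion for uniqueness of ordinary equilibrium states.
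\end{abstract}

\maketitle

\section{Introduction}

A continuous function $V$ on a mixing shift of finite type has only one equilibrium state if the distortion
$$D_n(V)=\sup\Big\{\Big|\sum_{i=0}^{n-1}\big(V(\sigma^ix)-V(\sigma^ix')\big)\Big| : x_{[0,n)}=x'_{[0,n)}\Big\}$$
is bounded in $n$. This is Bowen's theorem \cite{Bo}. Hofbauer's examples \cite{Ho} show that uniqueness can fail when $D_n(V)$ is of order $\log n$. Pavlov \cite{Pa} proved, for a much larger class of systems, that uniqueness persists if $D_n(V)\le g(n)$ for a nondecreasing $g$ with $\liminf g(n)/\log n=0$. For Gibbs measures, Berbee \cite{Be} gave a criterion in terms of variations that reaches into the logarithmic range.

In the relative problem one fixes a factor code $\pi:X\to Y$ on a shift of finite type and an ergodic measure $\nu$ on $Y$, and maximizes $h(\mu)+\int V\,d\mu$ over the lifts $\mu$ of $\nu$. For $V=0$, Petersen, Quas and Shin \cite{PQS} showed that there are finitely many ergodic maximizers, and Allahbakhshi and Quas \cite{AQ} bounded their number by the class degree $c_\nu$. Yoo \cite{Y1} obtained this bound for $V$ of summable variation. Allahbakhshi, Antonioli and Yoo \cite{AAY} extended it to $V$ of bounded distortion, which is the widest class for which we have found it in the literature. Yoo \cite{Y2} also sorted the ergodic lifts of $\nu$ into $k_\nu\le c_\nu$ equivalence classes, which we call families, and noted that the argument of \cite{Y1} gives uniqueness within each family. For H\"older potentials, Antonioli, Hong and Quas \cite{AHQ} identified the number of maximizers, counted with multiplicity, with the dimension of an Oseledets space.

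We find exactly how much distortion the bound tolerates. Let $d$ be concave and nondecreasing, and consider the continuous $V$ with $D_n(V)\le d(n)+O(1)$. Our main theorem (Theorem~\ref{thm:main}) says that if
\begin{equation}\label{eq:series}
\sum_{n\ge1}n\,e^{-2d(n)}=\infty,
\end{equation}
then every such $V$ has at most $k_\nu$ ergodic relative equilibrium states over $\nu$, and that a locally constant $V$ has exactly $k_\nu$. If \eqref{eq:series} fails, then some such $V$ has more than $k_\nu$, except in the degenerate case where every lift of $\nu$ has entropy $h(\nu)$. Neither irreducibility of $X$ nor full support of $\nu$ is assumed. For example, when $d(n)=\log n+a\log\log n$ for large $n$, the bound holds for $a\le\frac12$ and fails for $a>\frac12$. To our knowledge the criterion is new also when $Y$ is a point. Run-length potentials of Hofbauer's kind suggest that the relevant series should be $\sum e^{-d(n)}$, and the range $\frac12<a\le1$ shows that it is not.

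We recall the earlier proof in order to say what changes. Following \cite{PQS,Y1}, one joins two maximizers relatively independently and builds two new points by exchanging stretches of a typical pair. The random choice of the stretches adds entropy, and the seams change the integral of $V$. In \cite{Y1}, which builds on an observation of Antonioli \cite{An}, exchanges are decided by a biased coin. A seam then costs a bounded amount, so it is enough to recover a fraction of the entropy of the coin.

With logarithmic distortion the gain and the cost have the same order, as in the entropy--energy arguments for $1/r^2$ interactions \cite{SS}, and we can afford to lose only a constant per seam. Two ingredients achieve this. The first is to make the seams in pairs: a long stretch of one point is followed by a shorter stretch of the other, of comparable length. The lengths may range over arbitrarily many scales, and the seams can still be located up to a bounded error, however slowly the ergodic averages converge. At length $n$ there are about $n$ positions for the middle seam and each of the two stretches costs $d(n)$, which explains the term $ne^{-2d(n)}$. The second ingredient is that each of the two new points reveals the seams by itself, so that their entropy is gained twice.

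For the converse we construct an energy on sequences of signs in which a cut at scale $n$ costs at most about $d(n)$, while a droplet of height $n$ costs about $2d(n)$. It is a weighted sum of ground state energies of Ising chains in a field. These ground states have a nested structure, familiar from random field chains \cite{FLM}, which allows one Peierls argument to treat all scales at once. We then represent the energy by a continuous potential, using a quantitative form of the approximation behind Cuneo's theorem \cite{Cu}, and place the signs inside the fibers of $\pi$.

\section{Background}

Measures are Borel probability measures, and shift spaces are two-sided with finite alphabets. Intervals of coordinates consist of integers. We write $\mu(V)$ for $\int V\,d\mu$, $\|V\|$ for the supremum norm, and $S_nV$ for $\sum_{i=0}^{n-1}V\circ\sigma^i$.

As in \cite{Y1}, a \emph{factor triple} $(X,Y,\pi)$ consists of a shift of finite type $X$ and a factor code $\pi$ from $X$ onto $Y$. All notions in our main theorem are invariant under conjugacy. We therefore assume that $X$ is 1-step, with alphabet $\cA$, and that $\pi$ is 1-block. A further recoding makes any given locally constant function depend on $x_0$ alone \cite{LM}.

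Throughout, $\nu$ is an ergodic measure on $Y$. A \emph{lift} is an invariant measure $\mu$ on $X$ with $\pi\mu=\nu$. The lifts form a nonempty compact set.

\begin{definition}
For continuous $V$, put $P(\mu,V)=h(\mu)+\mu(V)$, and let $P_\nu(V)$ be the maximum of $P(\mu,V)$ over all lifts. A lift attaining the maximum is a \emph{relative equilibrium state} of $V$ over $\nu$.
\end{definition}

The maximum exists because entropy is upper semicontinuous. Almost every ergodic component of a relative equilibrium state is again one.

Write $\mu=\int\mu_y\,d\nu(y)$ for the disintegration of a lift. The relatively independent joining of two lifts is $\mu\otimes_\nu\mu'=\int\mu_y\times\mu'_y\,d\nu(y)$. Its entropy is $h(\mu)+h(\mu')-h(\nu)$, and no joining of $\mu$ and $\mu'$ carried by $\{\pi(x)=\pi(x')\}$ has larger entropy.

For $x,x'\in\pi^{-1}(y)$, write $x\to x'$ if for every $n$ some point of $\pi^{-1}(y)$ agrees with $x$ on $(-\infty,n]$ and with $x'$ at all large coordinates. Write $x\sim x'$ if $x\to x'$ and $x'\to x$. The equivalence classes are the \emph{transition classes} over $y$. The \emph{class diagonal} $\cD=\{(x,x'):x\sim x'\}$ is an invariant Borel set.

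\begin{theorem}[\cite{AQ}; see {\cite[Section 4]{Y1}}]
The number of transition classes over $y$ is $\nu$-almost everywhere equal to a finite constant $c_\nu$. If $\nu$ has full support, then $c_\nu$ is the class degree of $\pi$.
\end{theorem}

\section{Distortion}

\begin{definition}
A \emph{gauge} is a concave nondecreasing function $d:[0,\infty)\to[0,\infty)$. The class $\cB_d(X)$ consists of the continuous $V:X\to\mathbb R$ with $\sup_n(D_n(V)-d(n))<\infty$.
\end{definition}

Thus $\cB_0(X)$ is Bowen's class. Adding a locally constant function preserves $\cB_d(X)$. If $\phi:X\to X'$ is a sliding block code with memory and anticipation $w$, then $D_n(V\circ\phi)\le D_{n-2w}(V)+4w\|V\|$ for $n>2w$. Hence $V\in\cB_d(X')$ implies $V\circ\phi\in\cB_d(X)$.

Let $\var_kV$ be the supremum of $|V(x)-V(x')|$ over pairs that agree on $[-k,k]$. Then
\begin{equation}\label{eq:var}
D_n(V)\le2\sum_{0\le k<n}\var_kV,
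\end{equation}
so functions of summable variation belong to $\cB_0(X)$.

Pavlov's hypothesis is also a special case of \eqref{eq:series}. Suppose $D_n(V)\le g(n)$ with $g$ nondecreasing and $\liminf g(n)/\log n=0$. Since $D_n(V)$ is subadditive, it is bounded by the gauge $d(t)=\inf_Ng(N)(1+t/N)$. The $N$th partial sum of the series in \eqref{eq:series} is then at least $\frac12N^2e^{-4g(N)}$, which is unbounded.

\section{Families of ergodic lifts}

The equivalence relation in this section goes back to \cite{Y2}. We prove the facts that we need. For an ergodic lift $\mu$, let $\cT_\mu(y)$ be the set of transition classes over $y$ that have positive $\mu_y$-measure.

\begin{lemma}
Let $\mu,\mu'$ be ergodic lifts. If $(\mu\otimes_\nu\mu')(\cD)=0$, then $\cT_\mu(y)$ and $\cT_{\mu'}(y)$ are disjoint for almost every $y$. Otherwise they are equal for almost every $y$.
\end{lemma}
\begin{proof}
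The function $x\mapsto\mu'_{\pi(x)}\{x':x'\sim x\}$ is invariant. It is therefore $\mu$-almost everywhere equal to its integral, which is $(\mu\otimes_\nu\mu')(\cD)$. If the integral is zero we get disjointness. If it is positive we get $\cT_\mu(y)\subset\cT_{\mu'}(y)$, and equality follows by symmetry.
\end{proof}

\begin{definition}
Two ergodic lifts $\mu,\mu'$ are in the same \emph{family} if $(\mu\otimes_\nu\mu')(\cD)>0$. The number of families is denoted by $k_\nu$.
\end{definition}

By the lemma this is an equivalence relation, and $1\le k_\nu\le c_\nu$. We write $k=k_\nu$ and list the families as $\cF_1,\dots,\cF_k$.

\begin{lemma}\label{lem:families}
The following hold.
\begin{enumerate}
\item Let $\phi:X\to X$ be a sliding block code with $\pi\circ\phi=\pi$. If $\mu\in\cF_i$ and $\mu\{x:\phi(x)_0=x_0\}>0$, then $\phi\mu\in\cF_i$.
\item For each $\epsilon>0$ there are locally constant $g_1,\dots,g_k$ such that
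\begin{equation}\label{eq:g}
|\mu(g_j)-\delta_{ij}|\le\epsilon\qquad\text{for all $i,j$ and all }\mu\in\cF_i.
\end{equation}
\item For continuous $V$, the supremum $P_i(V)$ of $P(\mu,V)$ over $\mu\in\cF_i$ is attained.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\in\cA$, let $Y_{i,a}$ be an essential union of the sets $\{y:\mu_y([a])>0\}$ with $\mu\in\cF_i$. This is a union of countably many of these sets which contains each of them modulo $\nu$. Put $A_i(y)=\{a:y\in Y_{i,a}\}$. For $\mu\in\cF_i$ we have $x_0\in A_i(\pi(x))$ almost everywhere.

Suppose $\nu(Y_{i,a}\cap Y_{j,a})>0$. Then some $\mu\in\cF_i$ and $\mu'\in\cF_j$ satisfy $(\mu\otimes_\nu\mu')\{x_0=x'_0\}>0$. By recurrence, a set of pairs of positive measure agree at infinitely many positive coordinates. Such pairs lie in $\cD$, so $i=j$. Hence $A_1(y),\dots,A_k(y)$ are disjoint for almost every $y$, and (1) follows.

Choose a locally constant set-valued function $A'_j$ which equals $A_j$ outside a set of $\nu$-measure at most $\epsilon$. Let $g_j$ be the indicator of $\{x:x_0\in A'_j(\pi(x))\}$. For every lift $\mu$, the number $\mu(g_j)$ is within $\epsilon$ of $m_j(\mu)=\mu\{x:x_0\in A_j(\pi(x))\}$. This proves (2).

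It also shows that $m_i$ is continuous on the set of lifts. So the set of lifts with $m_i=1$ is compact. It contains $\cF_i$, and almost all ergodic components of its members are in $\cF_i$. Upper semicontinuity of entropy now gives (3).
\end{proof}

\begin{lemma}\label{lem:tune}
Let $V$ be continuous, and let $g_1,\dots,g_k$ be continuous functions satisfying \eqref{eq:g} with $\epsilon\le1/(2k)$. There is $t\in\mathbb R^k$ with $\|t\|_\infty\le2\max_i|P_i(V)|$ such that every family contains a relative equilibrium state of $V+\sum_jt_jg_j$.
\end{lemma}
\begin{proof}
Define $\Phi:\mathbb R^k\to\mathbb R^k$ by
$$\Phi(t)_i=t_i-P_i\Big(V+\sum_jt_jg_j\Big)=-\max_{\mu\in\cF_i}\Big(P(\mu,V)+\sum_jt_j(\mu(g_j)-\delta_{ij})\Big).$$
This map is $\frac12$-Lipschitz for $\|\cdot\|_\infty$, so it has a fixed point $t$ with $\|t\|_\infty\le2\|\Phi(0)\|_\infty$. At the fixed point, all the numbers $P_i(V+\sum_jt_jg_j)$ are zero.
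\end{proof}

\section{Entropy of random points}

Random variables carry hats, and $H$ denotes Shannon entropy. The random points that we construct are not stationary. The next lemma, a standard step in the proof of the variational principle \cite{Wa}, turns them into lifts.

\begin{lemma}\label{lem:limit}
For $n$ in an infinite set of positive integers, let $\hat z^{(n)}$ be a random point of $X$ such that $\pi(\hat z^{(n)})$ has distribution $\nu$. Let $m_n$ be the average of the distributions of $\sigma^i\hat z^{(n)}$ over $0\le i<n$. If $m_n\to\mu$ along a subsequence, then $\mu$ is a lift, and $\limsup\frac1nH(\hat z^{(n)}_{[0,n)})\le h(\mu)$ along that subsequence. Consequently, for continuous $V$,
$$\limsup_n\frac1n\Big(H(\hat z^{(n)}_{[0,n)})+\E S_nV(\hat z^{(n)})\Big)\le P_\nu(V).$$
\end{lemma}
\begin{proof}
The limit is invariant and projects to $\nu$. Fix $L$. Cut $[0,n)$ into blocks of length $L$ in each of the $L$ possible phases, and average. Subadditivity and concavity of entropy give
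$$H(\hat z^{(n)}_{[0,n)})\le L\log|\cA|+\frac1L\sum_{i=0}^{n-1}H(\hat z^{(n)}_{[i,i+L)})\le L\log|\cA|+\frac nLH_{m_n}(x_{[0,L)}).$$
Divide by $n$, and let $n\to\infty$ and then $L\to\infty$. The last assertion follows because $\frac1n\E S_nV(\hat z^{(n)})=m_n(V)$.
\end{proof}

\section{Wall energy}

This section and the next are needed only when \eqref{eq:series} fails. Let $\Sigma=\{-1,0,1\}^\Z$. For a block $u$ of $\Sigma$ and an integer $r\ge1$, put
$$K_r(u)=\min_s\big(\#\{i:u_is_i=-1\}+r\,\#\{i:s_i\ne s_{i+1}\}\big),$$
where $s$ runs over the blocks of signs $\pm1$ of length $|u|$. The first term counts \emph{mismatches} and the second counts \emph{walls}. Define $K_r^+(u)$ in the same way after extending $u$ by $+1$ in both directions, with $s$ running over the bi-infinite sequences of signs that have finitely many entries $-1$.

Erasing the zeros of $u$ does not change $K_r(u)$. We have $K_r(-u)=K_r(u)\le|u|$, and $K_r$ vanishes on blocks of length at most one. Moreover
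\begin{gather}
0\le\Delta_r(u,v):=K_r(uv)-K_r(u)-K_r(v)\le\min(r,|u|),\label{eq:cut}\\
0\le K_r^+(u)-K_r(u)\le\min(2r,|u|).\label{eq:plus}
\end{gather}
The lower bounds come from restricting a minimizer. For the upper bound in \eqref{eq:cut}, either concatenate minimizers for $u$ and $v$, or extend a minimizer for $v$ to the left by a constant. For \eqref{eq:plus}, either extend a minimizer by $+1$ or take $s\equiv+1$.

Given weights $\beta_r\ge0$ with $0<\sum_r\beta_r<\infty$, set
$$\cE=\sum_r\beta_rK_r,\qquad\cE^+=\sum_r\beta_rK_r^+,\qquad\psi(t)=\sum_r\beta_r\min(t,r).$$
Then $\psi(t)=o(t)$, and $0\le\cE^+(u)-\cE(u)\le2\psi(|u|/2)$. Let $Q_p$ be the probability distribution on $\{\pm1\}^p$ proportional to $e^{-\cE^+}$.

\begin{lemma}\label{lem:peierls}
For every $p$ and every coordinate $i$,
$$Q_p\{u:u_i=-1\}\le\sum_{h\ge1}h\,e^{-2\psi(h/2)}.$$
\end{lemma}
\begin{proof}
Take $u\in\{\pm1\}^p$ with $u_i=-1$, extended by $+1$. Call a nonempty finite interval a \emph{descent} if $u$ has negative sum on each of its nonempty initial segments and on each of its nonempty final segments. A descent begins and ends with $-1$. The union of two intersecting descents is a descent, and $\{i\}$ is a descent. So there is a largest descent $I$ containing $i$, and it lies within the original $p$ coordinates. Put $h=-\sum_{j\in I}u_j\ge1$, and let $u^I$ be $u$ with its signs reversed on $I$. We claim that
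\begin{equation}\label{eq:flip}
K_r^+(u^I)\le K_r^+(u)-\min(h,2r)\qquad\text{for every }r.
\end{equation}

Choose a minimizer $s$ for $K_r^+(u)$ with as few entries $-1$ as possible. Every maximal run of $-1$ in $s$ is a descent. Indeed, if $u$ had nonnegative sum on an initial or final segment of the run, then setting $s=+1$ there would increase neither the mismatches nor the walls. Hence every such run that meets $I$ is contained in $I$.

If no run meets $I$, then $s$ has $h$ fewer mismatches with $u^I$ than with $u$. Otherwise the first run in $I$ starts at the left end of $I$. If it did not, extending it to that end would lower the number of mismatches without adding a wall, because $I$ is a descent. Likewise the last run in $I$ stops at the right end. So $s$ has a wall at each end of $I$. Reversing both $s$ and $u$ on $I$ removes these two walls and keeps the number of mismatches. This proves \eqref{eq:flip}.

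Summing over $r$ gives $Q_p(u)\le e^{-2\psi(h/2)}Q_p(u^I)$. It remains to show that, given $h$ and $v=u^I$, there are at most $h$ possibilities for $I=[t,t')$. The sum of $v$ on $I$ is $h$, and its sums on the nonempty initial and final segments of $I$ are positive. So its sum on $[t,i]$ belongs to $\{1,\dots,h\}$. This value determines $t$, since two candidates would differ by an initial segment of sum zero. In the same way $t$ and $h$ determine $t'$, since two candidates would differ by a final segment of sum zero.
\end{proof}

\begin{lemma}\label{lem:weights}
If a gauge $d$ does not satisfy \eqref{eq:series}, then the weights can be chosen so that $d(n)-\psi(n)\to\infty$ and $\sum_{h\ge1}he^{-2\psi(h/2)}\le\frac14$.
\end{lemma}
\begin{proof}
Since $d$ is nondecreasing, $\sum_{j\ge0}4^je^{-2d(2^j)}<\infty$. So there are numbers $d_j$ with $d(2^j)-d_j\to\infty$ and $\sum_j4^je^{-2d_j}<\infty$. Put
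$$\delta_j=\min_{i\ge0}\big(d_i+2\max(j-i,0)\big).$$
Then $\delta_j\le d_j$ and $0\le\delta_{j+1}-\delta_j\le2$. Also
$$\sum_j4^je^{-2\delta_j}\le\sum_i4^ie^{-2d_i}\sum_{m\in\Z}4^me^{-4\max(m,0)}<\infty.$$
Let $\beta_{2^j}=2^{-j}(\delta_j-\delta_{j-1})$ for $j\ge1$, let $\beta_1$ be a large constant, and let the other weights be zero. For $J\ge0$ and $2^J\le t<2^{J+1}$ we have
$$0\le\psi(t)-(\beta_1+\delta_J-\delta_0)\le4.$$
The upper bound gives $d(n)-\psi(n)\to\infty$. The lower bound, together with $2\psi(\frac12)\ge\beta_1$, gives
$$\sum_{h\ge1}he^{-2\psi(h/2)}\le e^{-\beta_1}+8e^{-2\beta_1+2\delta_0}\sum_{J\ge0}4^Je^{-2\delta_J},$$
which is at most $\frac14$ when $\beta_1$ is large.
\end{proof}

\begin{lemma}\label{lem:continuous}
If $d$ is a gauge with $d(n)-\psi(n)\to\infty$, then there is $W\in\cB_d(\Sigma)$ such that every invariant measure $m$ on $\Sigma$ satisfies
\begin{equation}\label{eq:W}
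m(W)=\lim_n\frac1n\int\cE(x_{[0,n)})\,dm(x).
\end{equation}
\end{lemma}
\begin{proof}
Fix $r$. When $L'$ is a multiple of $L$, define the locally constant function
$$R_{L,L'}(x)=\frac1{L'}\sum_{i=1}^{L'/L}\Delta_r(x_{[0,L)},x_{[L,iL)}).$$
By \eqref{eq:cut}, $0\le R_{L,L'}\le\min(r,L)/L$. Put $a_n=\int K_r(x_{[0,n)})\,dm$. The integral of the sum telescopes, and gives
\begin{equation}\label{eq:tele}
m(R_{L,L'})=\frac{a_{L'}}{L'}-\frac{a_L}L.
\end{equation}
We claim that
\begin{equation}\label{eq:DR}
D_n(R_{L,L'})\le r\min(2,n/L),\qquad D_n(R_{1,L'})\le\min(n,r).
\end{equation}

The bound $rn/L$ follows from $0\le R_{L,L'}\le r/L$. For the other two, write $L'S_nR_{L,L'}(x)$ as a sum of terms $\Delta_r(x_{[p,p+L)},x_{[p+L,c)})$, where $0\le p<n$ and $c=p+iL$. Group the terms by $c$. The groups with $c\le n$ depend only on $x_{[0,n)}$, and there are fewer than $L'$ other groups. In one group, $p$ runs over a progression $p_1,p_1+L,\dots,p_2$. The terms with $p<p_2$ add up to
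$$\Delta_r(x_{[p_1,p_2)},x_{[p_2,c)})+K_r(x_{[p_1,p_2)})-\sum_{p<p_2}K_r(x_{[p,p+L)}).$$
Here the first summand lies in $[0,r]$, and the rest depends only on $x_{[0,n)}$. The term with $p=p_2$ also lies in $[0,r]$. So the group varies by at most $2r$ when $x_{[0,n)}$ is fixed. If $L=1$, then the whole group equals $\Delta_r(x_{[p_1,p_2]},x_{(p_2,c)})$ plus a function of $x_{[0,n)}$, so it varies by at most $\min(n,r)$. This proves \eqref{eq:DR}.

Let $\eta_n=\max(1,d(n)-\psi(n))/\sum_s\beta_s$. These numbers are positive and tend to infinity. So we can choose $1=L_0<L_1<L_2<\cdots$, each dividing the next, such that
$$r/L_j\le2^{-j}\quad\text{and}\quad r\min(2,n/L_j)\le2^{-j}\eta_n\qquad\text{for all }j,n\ge1.$$
The series $W_r=\sum_{j\ge0}R_{L_j,L_{j+1}}$ converges uniformly, and $0\le W_r\le2$. By \eqref{eq:DR}, $D_n(W_r)\le\min(n,r)+\eta_n$. The sequence $a_n$ is superadditive and $a_1=0$, so \eqref{eq:tele} gives $m(W_r)=\lim a_n/n$.

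Finally let $W=\sum_r\beta_rW_r$. It is continuous, and $D_n(W)\le\psi(n)+\max(1,d(n)-\psi(n))$, so $W\in\cB_d(\Sigma)$. Dominated convergence in $r$ gives \eqref{eq:W}.
\end{proof}

\section{Exchangeable blocks}\label{sec:blocks}

In this section $\mu_0$ is an ergodic lift with $h(\mu_0)>h(\nu)$. We use the recurrence time theorem of Ornstein and Weiss \cite{OW}, in the form of \cite[Theorem II.5.1]{Sh}: if $R_m(x)$ is the least $i\ge1$ with $x_{[i,i+m)}=x_{[0,m)}$, then $\frac1m\log R_m\to h(\mu_0)$ almost everywhere.

\begin{lemma}\label{lem:marker}
There are distinct $X$-blocks $u^+=pv^+q$ and $u^-=pv^-q$, with $|p|=|q|=N$ and $|v^\pm|=L$, which have the following properties.
\begin{enumerate}
\item The blocks $v^+$ and $v^-$ have the same image, the same first symbol and the same last symbol, and $\mu_0([u^+])>0$.
\item Any two different occurrences of blocks from $\{u^+,u^-\}$ in a point of $X$ start at least $N+L$ coordinates apart.
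\end{enumerate}
\end{lemma}
\begin{proof}
There are distinct $X$-blocks $v^\pm$ with the same image and the same end symbols such that $\mu_0([v^+])>0$. Otherwise $x_{[0,n)}$ would be almost surely determined by $\pi(x)_{[0,n)}$, $x_0$ and $x_{n-1}$, forcing $h(\mu_0)\le h(\nu)$. Let $L$ be their length.

Take $m\ge L$ and $N=8m$. If a block of length $2m$ occurs twice in $x_{[-N,N+L)}$, then $R_m(\sigma^{jm}x)\le17m$ for some $j\in[-8,8]$. Since $h(\mu_0)>0$, the measure of this event is less than $\mu_0([v^+])$ when $m$ is large. So there is a block $u^+=pv^+q$ of positive measure in which no block of length $2m$ occurs twice.

Two occurrences that violate (2) overlap in more than $N$ coordinates. Removing their two central blocks of length $L$ from the overlap leaves at most three intervals, of total length more than $6m$. One of these has length at least $2m$, and on it both occurrences agree with $u^+$. This gives a repeated block of length $2m$ in $u^+$, a contradiction.
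\end{proof}

Define a sliding block code $\xi:X\to\Sigma$ by setting $\xi(x)_i=\pm1$ if $x_{[i-N,i+L+N)}=u^\pm$, and $\xi(x)_i=0$ otherwise. We call $i$ a \emph{site} of $x$ if $\xi(x)_i\ne0$, and we write $\xi_0$ for the function $x\mapsto\xi(x)_0$.

By (2), the central block at a site does not meet any other occurrence of $u^\pm$. We may therefore exchange $v^+$ and $v^-$ at any set of sites. The result is a point of $X$ with the same image, and it retains all the old sites. It has no new site, because by (2) a new occurrence would avoid all the changed coordinates.

Let $\iota:X\to X$ put $v^+$ at all sites, and let $\theta:X\to X$ make the exchange at all sites. These are sliding block codes which preserve $\pi$, and
$$\theta^2=\mathrm{id},\qquad\iota\circ\theta=\iota,\qquad\xi\circ\theta=-\xi,\qquad\xi\circ\iota=|\xi|.$$
Each of them leaves at least one of every $L$ consecutive coordinates unchanged. By Lemma~\ref{lem:families}(1), both map every family into itself.

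\section{Proof of the main theorem}

\begin{lemma}\label{lem:splice}
Let $d$ be a gauge satisfying \eqref{eq:series}, and let $V\in\cB_d(X)$. Then no family contains two distinct relative equilibrium states of $V$ over $\nu$.
\end{lemma}
\begin{proof}
Suppose $\mu_1\ne\mu_2$ are relative equilibrium states in one family. Choose a locally constant $f$ with $\mu_1(f)=1$ and $\mu_2(f)=-1$, and recode so that $f$ is a function of $x_0$. After adding a constant to $d$ we have $D_n(V)\le d(n)$ for all $n$. Concavity and \eqref{eq:series} imply $d(t)=o(t)$.

\emph{The joining.} For $b\ge1$, let $B$ be the set of pairs $(x,x')$ with a common image $y$ for which there are two $X$-blocks over $y_{[0,b]}$, one going from $x_0$ to $x'_b$ and the other from $x'_0$ to $x_b$. We call these blocks \emph{bridges}, and we fix a choice of them depending only on $(x,x')_{[0,b]}$. Every pair in $\cD$ belongs to $B$ for some $b$. So we can fix $b$ with $(\mu_1\otimes_\nu\mu_2)(B)>0$.

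Almost every ergodic component of $\mu_1\otimes_\nu\mu_2$ is a joining of $\mu_1$ and $\mu_2$ over $\nu$. Its entropy is thus at most $h(\mu_1)+h(\mu_2)-h(\nu)$, and this is also the average of these entropies. Hence there is an ergodic component $\lambda$ with
\begin{equation}\label{eq:lambda}
\lambda(B)>0,\qquad h(\lambda)+h(\nu)=h(\mu_1)+h(\mu_2).
\end{equation}

\emph{Good times.} Let $G_0$ be the set of $(x,x')\in B$ such that
$$\Big|\sum_{i\in I}f(x_i)-|I|\Big|\le\frac{|I|}{100}+\kappa_0,\qquad\Big|\sum_{i\in I}f(x'_i)+|I|\Big|\le\frac{|I|}{100}+\kappa_0$$
for all intervals $I$ of the form $[0,m)$ or $[-m,0)$. By the ergodic theorem we can fix $\kappa_0>0$ with $\lambda(G_0)>0$. Fix an integer $\kappa\ge\kappa_0+2b\|f\|$, and put $\alpha=\lambda(G_0)/24$.

Let $G$ be the set of $\omega\in G_0$ such that, for every $\ell\ge N_0$, at least $\alpha\ell$ integers $i\in[\frac23\ell,\frac34\ell]$ satisfy $\sigma^i\omega\in G_0$. By the ergodic theorem again, we can fix $N_0\ge30\kappa$ so that $\gamma=\lambda(G)>0$.

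For $N_1>N_0$, define
$$\Lambda=\sum_{n=N_0}^{N_1}\alpha n\,e^{-2d(n/\gamma)},\qquad q_n=\frac{\alpha n\,e^{-2d(n/\gamma)}}{\Lambda},\qquad\bar d=\sum_{n=N_0}^{N_1}q_n\,d(n/\gamma),$$
so that $q$ is a probability distribution on $[N_0,N_1]$. Since $d$ is monotone, \eqref{eq:series} implies that $\Lambda\to\infty$ as $N_1\to\infty$. We will choose $N_1$ at the end. The constants $C_1,C_2,C_3$ below depend neither on $N_1$ nor on the parameter $M$ that we now introduce.

\emph{The new points.} Let $M$ be a large integer and $T=\lceil2MN_1/\gamma\rceil$. Let $G^M$ be the set of points of $G$ that return to $G$ at least $MN_1$ times before time $T$. Then $\lambda(G^M)\to\gamma$ as $M\to\infty$.

Let $\hat\omega=(\hat x,\hat x')$ have distribution $\lambda$, and let $\hat y$ be the common image of $\hat x$ and $\hat x'$. Let $\hat n_0,\dots,\hat n_{M-1}$ be independent of each other and of $\hat\omega$, with distribution $q$. When $\hat\omega\in G$, put $t_0=0$, and let $t_{j+1}$ be the time of the $\hat n_j$th visit of $\hat\omega$ to $G$ after time $t_j$. Put $\ell_j=t_{j+1}-t_j$, so that $\ell_j\ge\hat n_j\ge N_0$. Choose $s_j$ uniformly, and independently for different $j$, among the times in
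$$[t_j+\tfrac23\ell_j,\ t_j+\tfrac34\ell_j]$$
at which $\hat\omega$ visits $G_0$. Since $\sigma^{t_j}\hat\omega\in G$, there are at least $\alpha\ell_j\ge\alpha\hat n_j$ such times.

If $\hat\omega\notin G^M$, put $\hat\tau=\emptyset$, $\hat z=\hat x$ and $\hat z'=\hat x'$. If $\hat\omega\in G^M$, let $\hat\tau$ be the set of \emph{seams}
$$s_0<t_1<s_1<\dots<s_{M-1}<t_M.$$
They lie in $[0,T)$ and are at least $N_0/4>b$ apart. Let $\hat z$ follow $\hat x'$ on the intervals $[s_j,t_{j+1})$ and $\hat x$ elsewhere, and let $\hat z'$ do the opposite. For each seam $t$ we correct both points on $[t,t+b)$ by using the bridges of $\sigma^t\hat\omega\in B$. Then $\hat z$ and $\hat z'$ are points of $X$ with image $\hat y$.

Given $\hat\omega\in G^M$, the set $\hat\tau$ determines all the $\hat n_j$ and $s_j$. Therefore
\begin{equation}\label{eq:gain}
H(\hat\tau\mid\hat\omega)\ge\lambda(G^M)M\sum_nq_n\log\frac{\alpha n}{q_n}=\lambda(G^M)M(\log\Lambda+2\bar d).
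\end{equation}

\emph{Locating the seams.} We claim that
\begin{equation}\label{eq:decode}
H(\hat\tau\mid\hat z_{[0,T)})\le M\log(46\kappa^2),\qquad H(\hat\tau\mid\hat z'_{[0,T)})\le M\log(46\kappa^2).
\end{equation}
Assume $\hat\omega\in G^M$, and put $F(u)=\sum_{0\le i<u}f(\hat z_i)$ for $0\le u\le T$. Let $[s,t]$ be one of the intervals $[t_j,s_j]$, with $\varepsilon=1$, or one of the intervals $[s_j,t_{j+1}]$, with $\varepsilon=-1$. Both $s$ and $t$ are times of visits to $G_0$, and at most $b$ symbols of $\hat z_{[s,t)}$ were corrected. So for $u\in[s,t]$,
\begin{equation}\label{eq:walk}
\begin{aligned}
|F(u)-F(s)-\varepsilon(u-s)|&\le(u-s)/100+\kappa,\\
|F(t)-F(u)-\varepsilon(t-u)|&\le(t-u)/100+\kappa.
\end{aligned}
\end{equation}
The first inequality also holds on $[t_M,T]$, with $\varepsilon=1$.

Suppose $t_j$ is known. Let $u^*$ be the least $u\ge t_j+6\kappa$ with $F(u)-F(t_j)<\frac45(u-t_j)$. By \eqref{eq:walk}, no $u\le s_j$ qualifies. On the other hand
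$$F(t_{j+1})-F(t_j)\le(\tfrac34-\tfrac14+\tfrac1{100})\ell_j+2\kappa<\tfrac45\ell_j.$$
Hence $s_j<u^*\le t_{j+1}$. For $u\in[t_j,t_{j+1}]$, \eqref{eq:walk} gives $F(u)\le F(s_j)-\frac{99}{100}|u-s_j|+\kappa$. So $s_j$ is within $2\kappa$ of the first maximum point of $F$ on $[t_j,u^*]$.

Now suppose $s_j$ is known. For any $i<M$ and $u\in[s_i,t_{i+1}]$, we have
$$F(u)-F(t_i)\ge(\tfrac23-\tfrac13-\tfrac1{100})\ell_i-2\kappa\ge\tfrac14\ell_i,$$
because $\ell_i\ge30\kappa$. Adding these estimates, and using \eqref{eq:walk} on a last rising stretch if necessary, we get
$$F(u)\ge F(t_{j+1})+\tfrac14|u-t_{j+1}|-\kappa\qquad\text{for }t_{j+1}\le u\le T.$$
By \eqref{eq:walk} the same inequality holds for $s_j\le u\le t_{j+1}$. So $t_{j+1}$ is within $4\kappa$ of the first minimum point of $F$ on $[s_j,T]$.

Thus $\hat z_{[0,T)}$ and $t_j$ leave at most $(4\kappa+1)(8\kappa+1)\le45\kappa^2$ possibilities for $(s_j,t_{j+1})$. Counting the empty set, $\hat z_{[0,T)}$ leaves at most $1+(45\kappa^2)^M$ possibilities for $\hat\tau$. The same argument applies to $\hat z'$, with $-f$ in place of $f$. This proves \eqref{eq:decode}.

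\emph{Entropy.} In this paragraph the subscript $T$ denotes restriction to $[0,T)$. The pair $(\hat y_T,\hat\tau)$ is a function of $(\hat z_T,\hat\tau)$, and also a function of $(\hat z'_T,\hat\tau)$. By submodularity of entropy,
$$H(\hat z_T,\hat\tau)+H(\hat z'_T,\hat\tau)\ge H(\hat z_T,\hat z'_T,\hat\tau)+H(\hat y_T,\hat\tau).$$
The triple $(\hat z_T,\hat z'_T,\hat\tau)$ determines $\hat\omega_T$ outside at most $2Mb$ known coordinates. Combining these facts with \eqref{eq:decode}, and then using \eqref{eq:lambda}, we obtain
\begin{equation}\label{eq:entropy}
\begin{aligned}
H(\hat z_T)+H(\hat z'_T)&\ge H(\hat\omega_T,\hat\tau)+H(\hat y_T,\hat\tau)-C_1M\\
&\ge H(\hat\omega_T)+H(\hat y_T)+2H(\hat\tau\mid\hat\omega)-C_1M\\
&\ge T(h(\mu_1)+h(\mu_2))+2H(\hat\tau\mid\hat\omega)-C_1M.
\end{aligned}
\end{equation}

\emph{The potential.} When $\hat\omega\in G^M$, the seams cut $[0,T)$ into intervals. On each such interval $I$, apart from its first $b$ coordinates, $\hat z$ agrees with one of $\hat x,\hat x'$ and $\hat z'$ agrees with the other. For each of these two pairs, the sums of $V$ along $I$ differ by at most $d(|I|)+2b\|V\|$. Hence
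$$|S_TV(\hat z)+S_TV(\hat z')-S_TV(\hat x)-S_TV(\hat x')|\le4\sum_{j<M}d(\ell_j)+2d(T)+C_2M.$$
Off $G^M$ the left side is zero.

The first return map to $G$ preserves $\lambda(\cdot\mid G)$, and by Kac's formula the mean return time is $1/\gamma$. So, conditionally on $\hat\omega\in G$ and on all the $\hat n_i$, the mean of $\ell_j$ is $\hat n_j/\gamma$. Since $d$ is concave, $\E(d(\ell_j)\mid\hat\omega\in G)\le\bar d$. As $G^M\subset G$ and $d\ge0$, it follows that
\begin{equation}\label{eq:energy}
\E S_TV(\hat z)+\E S_TV(\hat z')\ge T(\mu_1(V)+\mu_2(V))-4\gamma M\bar d-2d(T)-C_2M.
\end{equation}

\emph{Conclusion.} Add \eqref{eq:entropy} and \eqref{eq:energy}, and insert \eqref{eq:gain}. Keep $N_1$ fixed and let $M\to\infty$. The terms containing $\bar d$ cancel up to $o(M)$, and $d(T)=o(M)$. We get
\begin{multline*}
H(\hat z_{[0,T)})+\E S_TV(\hat z)+H(\hat z'_{[0,T)})+\E S_TV(\hat z')\\
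\ge2TP_\nu(V)+M\big(2\gamma\log\Lambda-C_3-o(1)\big).
\end{multline*}
Choose $N_1$ so that $2\gamma\log\Lambda>C_3$. Since $M/T$ tends to $\gamma/(2N_1)>0$, this contradicts Lemma~\ref{lem:limit} applied to $\hat z$ and to $\hat z'$.
\end{proof}

\begin{lemma}\label{lem:coexist}
Let $d$ be a gauge that does not satisfy \eqref{eq:series}, and suppose that some lift has entropy greater than $h(\nu)$. Then there is $V\in\cB_d(X)$ such that every family contains a relative equilibrium state of $V$ over $\nu$, and some family contains at least two.
\end{lemma}
\begin{proof}
By ergodic decomposition there is an ergodic lift $\mu_0$ with $h(\mu_0)>h(\nu)$, say $\mu_0\in\cF_1$. Take $\xi,\iota,\theta$ from Section~\ref{sec:blocks}, and put $\rho=\mu_0(|\xi_0|)>0$. Take the weights from Lemma~\ref{lem:weights} and the function $W$ from Lemma~\ref{lem:continuous}.

\emph{The potential.} Choose locally constant $g_j$ satisfying \eqref{eq:g} with $\epsilon=\rho/(8k)$. Since $\iota$ maps each family into itself, the functions $g_j\circ\iota$ also satisfy \eqref{eq:g}. Let $C=\log|\cA|+\|W\|$ and $a>0$. Lemma~\ref{lem:tune} gives $t$ with $\|t\|_\infty\le2(a+C)$ such that every family contains a relative equilibrium state of
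$$V=-W\circ\xi+a|\xi_0|+\sum_jt_j\,g_j\circ\iota.$$
We have $V\in\cB_d(X)$. Also $V=-W\circ\xi+U\circ\iota$, where $U=a|\xi_0|+\sum_jt_jg_j$.

Every $m\in\cF_1$ satisfies
$$|P(m,V)-t_1-a\,m(|\xi_0|)|\le C+\rho(a+C)/4.$$
Let $\mu\in\cF_1$ be a relative equilibrium state of $V$. Comparing it with $\mu_0$, we find that $a\mu(|\xi_0|)\ge a\rho-2C-\rho(a+C)/2$. We fix $a$ so large that the right side is positive. Then $\mu(|\xi_0|)>0$.

\emph{Resampling the signs.} Let $\hat x$ have distribution $\mu$. Let $\hat p$ be the number of its sites in $[0,n)$, and let $\hat u\in\{\pm1\}^{\hat p}$ list the signs at those sites. Given $\hat x$, draw $\hat u'$ from $Q_{\hat p}$. Let $\hat z^{(n)}$ be the point obtained from $\hat x$ by making the exchanges which turn $\hat u$ into $\hat u'$. It has the same images as $\hat x$ under $\pi$ and under $\iota$.

Put $\hat\zeta=(\iota(\hat x)_{[0,n)},|\xi(\hat x)|_{[0,n)})$. Each of $\hat x_{[0,n)}$ and $(\hat\zeta,\hat u)$ determines the other up to a number of possibilities that is bounded in $n$. The same is true of $\hat z^{(n)}_{[0,n)}$ and $(\hat\zeta,\hat u')$. Among all distributions on $\{\pm1\}^p$, the distribution $Q_p$ maximizes entropy minus the mean of $\cE^+$. Applying this conditionally on $\hat\zeta$ gives
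$$H(\hat u'\mid\hat\zeta)-\E\,\cE^+(\hat u')\ge H(\hat u\mid\hat\zeta)-\E\,\cE^+(\hat u).$$
Replacing $\cE^+$ by $\cE$ costs $o(n)$. Since $\cE$ ignores zeros, \eqref{eq:W} yields
\begin{equation}\label{eq:resample}
H(\hat z^{(n)}_{[0,n)})-\E\,\cE(\xi(\hat z^{(n)})_{[0,n)})\ge n\big(h(\mu)-\mu(W\circ\xi)\big)-o(n).
\end{equation}

Let $\mu^+$ be a lift obtained from the points $\hat z^{(n)}$ as in Lemma~\ref{lem:limit}, and restrict $n$ to the corresponding subsequence. We have $\iota\mu^+=\iota\mu$. By \eqref{eq:cut}, the function $\cE$ is nonnegative and superadditive, so
$$\cE(w_{[0,n)})\ge\frac1\ell\sum_{i=0}^{n-\ell}\cE(w_{[i,i+\ell)})\qquad\text{for all $w\in\Sigma$ and }\ell\le n.$$
Apply this to $w=\xi(\hat z^{(n)})$, take expectations, and let $n\to\infty$ and then $\ell\to\infty$. By \eqref{eq:W},
$$\liminf_n\frac1n\E\,\cE(\xi(\hat z^{(n)})_{[0,n)})\ge\mu^+(W\circ\xi).$$
Together with \eqref{eq:resample} and Lemma~\ref{lem:limit}, this gives $P(\mu^+,V)\ge P(\mu,V)$. So $\mu^+$ is a relative equilibrium state.

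\emph{Two states in one family.} By Lemmas~\ref{lem:peierls} and~\ref{lem:weights}, each resampled sign has conditional mean at least $\frac12$. Hence $\mu^+(\xi_0)\ge\frac12\mu(|\xi_0|)>0$. So some ergodic component $\mu'$ of $\mu^+$ is a relative equilibrium state with $\mu'(\xi_0)>0$. The measure $\theta\mu'$ belongs to the same family, and it differs from $\mu'$ because $(\theta\mu')(\xi_0)<0$. Finally, $\theta$ is an automorphism, $\iota\circ\theta=\iota$, and $\cE(-u)=\cE(u)$. With \eqref{eq:W}, these facts give $P(\theta\mu',V)=P(\mu',V)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,Y,\pi)$ be a factor triple, $\nu$ an ergodic measure on $Y$, and $d$ a gauge.
\begin{enumerate}
\item If $\sum_nne^{-2d(n)}=\infty$, then every $V\in\cB_d(X)$ has at most $k_\nu\le c_\nu$ ergodic relative equilibrium states over $\nu$, with at most one in each family.
\item Some locally constant $V$ has exactly $k_\nu$ ergodic relative equilibrium states over $\nu$.
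\item If $\sum_nne^{-2d(n)}<\infty$ and some lift of $\nu$ has entropy greater than $h(\nu)$, then some $V\in\cB_d(X)$ has more than $k_\nu$ ergodic relative equilibrium states over $\nu$.
\item If all lifts of $\nu$ have entropy $h(\nu)$, then $\nu$ has exactly $k_\nu$ ergodic lifts, so the bound in \textup{(1)} holds for every continuous $V$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (1) and (3) are Lemmas~\ref{lem:splice} and~\ref{lem:coexist}. For (2), apply Lemma~\ref{lem:tune} to $V=0$ and to the functions from Lemma~\ref{lem:families}(2). The resulting locally constant function has a relative equilibrium state in each family, and by (1) with $d=0$ it has only one in each. In (4), every lift is a relative equilibrium state of $0$, so by (1) each family has one element.
\end{proof}

\begin{corollary}
Let $\nu$ have full support, and let $V$ be continuous with
$$D_n(V)\le\log n+\tfrac12\log\log n+O(1).$$
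This holds, for instance, if $\var_nV\le1/(2n)$ for all large $n$. Then the number of ergodic relative equilibrium states of $V$ over $\nu$ is at most the class degree of $\pi$.
\end{corollary}
\begin{proof}
The gauge $d(t)=\log(1+t)+\frac12\log\log(e+t)$ satisfies \eqref{eq:series}, and $c_\nu$ is the class degree of $\pi$. The statement about variations follows from \eqref{eq:var}.
\end{proof}

\begin{corollary}
Let $X$ be irreducible with $h(X)>h(Y)$, and let $\nu$ be the equilibrium state of a H\"older function on $Y$. If $d$ satisfies \eqref{eq:series}, then every $V\in\cB_d(X)$ has a unique relative equilibrium state over $\nu$. When $Y$ is a point the converse holds as well: on an irreducible shift of finite type with positive entropy, all functions in $\cB_d(X)$ have a unique equilibrium state if and only if $\sum_nne^{-2d(n)}=\infty$.
\end{corollary}
\begin{proof}
Yoo \cite{Y3} proved that, for irreducible $X$ and such $\nu$, every H\"older function on $X$ has a unique relative equilibrium state over $\nu$. By Theorem~\ref{thm:main}(2) this forces $k_\nu=1$. Now apply part (1), and part (3) for the converse.
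\end{proof}

\begin{remark}
When $k_\nu=c_\nu$, and in particular when $c_\nu=1$, part (3) of the theorem shows that the class degree bound itself fails once the series converges. When $k_\nu<c_\nu$, it shows only that the optimal bound $k_\nu$ fails. We do not determine how many states can coexist in the convergent case.
\end{remark}

\end{document}
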